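# A short proof of the Reynaud-Bouret–Rivoirard oracle inequality for Poisson intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reynaud-Bouret and Rivoirard proved an oracle inequality for a data-driven wavelet thresholding estimator of a Poisson intensity that may be unbounded and have unbounded support. We give a short, self-contained proof. Its only probabilistic estimate is Chernoff's bound, applied to the second derivative of the Laplace transform. This gives a risk bound for each coefficient whose remainder is proportional to that coefficient's variance, so the infinitely many bounds can simply be added. The same proof covers the critical value of the threshold parameter and gives a version for general compactly supported wavelets.

## 1. Introduction

### 1.1 Setting

Let $f\ge0$ belong to $L^1(\mathbb R)\cap L^2(\mathbb R)$, and let $N$ be a Poisson process with mean measure $nf(x)\,dx$.

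Consider a biorthogonal wavelet basis $(\varphi_\lambda,\tilde\varphi_\lambda)$ indexed by $\lambda=(j,k)$ with $j\ge-1$ and $k\in\mathbb Z$. The analysis functions are
$$\varphi_{-1,k}(x)=\phi(x-k),\qquad \varphi_{j,k}(x)=2^{j/2}\psi(2^jx-k)\quad(j\ge0).$$
Thus $f=\sum_\lambda\beta_\lambda\tilde\varphi_\lambda$ in $L^2$, where $\beta_\lambda=\int\varphi_\lambda f$. We use three properties of the basis.

- **(B1)** $\phi$ and $\psi$ are bounded and compactly supported.
- **(B2)** There is a constant $B$ such that $\|\sum x_\lambda\tilde\varphi_\lambda\|_2^2\le B\sum x_\lambda^2$ for all $(x_\lambda)\in\ell^2$.
- **(B3)** There is a constant $\rho\ge1$ such that, for $\chi\in\{\phi,\psi\}$, we have $|\chi|\ge\|\chi\|_\infty/\rho$ wherever $\chi\neq0$.

All three are among the standing properties of the bases in [1, §2.2], namely the Haar basis and the spline bases of [5] with piecewise constant analysis wavelets.

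For $\gamma>0$, put $u=\gamma\log n$ and $b_\lambda=\|\varphi_\lambda\|_\infty/n$. The empirical coefficient, its variance and its empirical variance are
$$\hat\beta_\lambda=\frac1n\int\varphi_\lambda\,dN,\qquad V_\lambda=\frac1n\int\varphi_\lambda^2f,\qquad \hat V_\lambda=\frac1{n^2}\int\varphi_\lambda^2\,dN.$$
The threshold of [1] is
$$\eta_\lambda=\sqrt{2u\Big(\hat V_\lambda+b_\lambda\sqrt{2u\hat V_\lambda}+3ub_\lambda^2\Big)}+\frac{ub_\lambda}3 .$$
Given an integer $j_0$, let $\Gamma=\{(j,k):-1\le j\le j_0,\ k\in\mathbb Z\}$. The estimator is
$$\tilde f=\sum_{\lambda\in\Gamma}\tilde\beta_\lambda\tilde\varphi_\lambda,\qquad \tilde\beta_\lambda=\hat\beta_\lambda\mathbf 1\{|\hat\beta_\lambda|\ge\eta_\lambda\}.$$

The main result of [1] is the following.

**Theorem A** (Reynaud-Bouret and Rivoirard [1, Theorem 1]). *Assume (B1)–(B3). Let $c\ge1$, $c'\in\mathbb R$ and $\gamma>c$, and define $j_0$ by $2^{j_0}\le n^c(\log n)^{c'}<2^{j_0+1}$. Then, for $n$ large enough,*
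$$\mathbb E\|\tilde f-f\|_2^2\le C_1\Big[\sum_{\lambda\in\Gamma}\min(\beta_\lambda^2,V_\lambda\log n)+\sum_{\lambda\notin\Gamma}\beta_\lambda^2\Big]+\frac{C_2}n .$$
*Here $C_1$ depends only on $\gamma$, $c$ and the basis, and $C_2$ depends only on $\gamma$, $c$, $c'$, $\|f\|_1$ and the basis.*

### 1.2 Previous work

An earlier version of Theorem A appears in [2]. The calibration study [3] shows that $\gamma<1$ leads to a worse rate when $c=1$ and $c'=0$. It also observes that the constants given by the original proof blow up as $\gamma\downarrow1$. Analogues for density estimation appear in [4] and, for compact support, in [6].

The main difficulty is that $\Gamma$ is infinite, so a failure probability of $n^{-\gamma}$ per coefficient cannot be summed. The proof in [1] handles this in five steps:

1. an abstract model selection theorem with three hypotheses (Theorem 7);
2. Bernstein inequalities for $\hat\beta_\lambda$ and $\hat V_\lambda$ (Lemma 1);
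3. moment bounds of arbitrarily high order, obtained from Rosenthal's inequality by infinite divisibility and a limiting argument (Lemma 2);
4. a separate tail estimate for wavelets whose support carries little mass (Lemma 3);
5. a further split between small and large mass, to compare the threshold with the variance (Lemma 4).

It also tunes two auxiliary parameters $\kappa<1<q$ so that $\kappa^2\gamma/q>c$. I know of no simpler proof in the literature.

### 1.3 What is new

The contribution of this note is the proof in §§2–4. It uses no model selection, no Rosenthal inequality or high moments, no classification of wavelets by mass, and no parameters tuned to the gap $\gamma-c$. It uses no lemma from [1] and quotes no concentration inequality.

The only probabilistic fact quoted is Campbell's formula [7, §3.2]. If $N$ is a Poisson process with finite mean measure $\mu$, and $h$ is bounded and measurable, then for all real $t$,
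$$\mathbb E\exp\Big(t\int h\,dN\Big)=\exp\int(e^{th}-1)\,d\mu. \tag{1}$$
In particular, $\int h\,dN$ has mean $\int h\,d\mu$ and variance $\int h^2d\mu$.

The argument proves somewhat more than Theorem A. Put
$$U_\lambda=b_\lambda\int|\varphi_\lambda|f,\qquad A=\max_{\chi\in\{\phi,\psi\}}\|\chi\|_\infty\Big\|\sum_k|\chi(\cdot-k)|\Big\|_\infty .$$
By (B1), $A$ is finite. We always have $V_\lambda\le U_\lambda$, and (B3) gives $U_\lambda\le\rho V_\lambda$.

**Theorem B.** *Assume (B1) and (B2). For every $j_0$, and all $n,\gamma$ with $u=\gamma\log n\ge1$,*
$$\mathbb E\|\tilde f-f\|_2^2\le1400\,B\Big[\sum_{\lambda\in\Gamma}\min(\beta_\lambda^2,uU_\lambda)+\sum_{\lambda\notin\Gamma}\beta_\lambda^2+A\|f\|_1\frac{2^{j_0+1}u}{n^{1+\gamma}}\Big].$$

This gives Theorem A for every $n\ge3$, with a constant $C_1$ that stays bounded as $\gamma\downarrow c$. It also gives Theorem A at the endpoint $\gamma=c$ when $c'\le-1$. The numerical constants are not optimized.

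Several ingredients are borrowed. Bounding the risk one coordinate at a time goes back to Donoho and Johnstone [8]; see [9] for non-Gaussian noise. The choice of $t$ in §2 is the standard one in the proof of Bernstein's inequality [10, Chapter 2]. The elementary implication (6) below plays the role of the quadratic inversion in [1, Lemma 1]. The idea of exploiting (B3) is also taken from [1].

## 2. A Chernoff bound for the second moment

In §§2–3, $N$ is any Poisson process with finite mean measure $\mu$. We fix $u\ge1$ and put $K=700$.

**Lemma.** *Let $|h|\le1$ and $\int h^2d\mu\le v$, where $v>0$. Put*
$$X=\int h\,dN-\int h\,d\mu,\qquad a=\sqrt{2uv}+u/3.$$
*Then, for $0\le d\le\sqrt v$,*
$$\mathbb E\big[X^2\mathbf 1\{|X|\ge a-d\}\big]\le K\,(d^2+ue^{-u}v).$$

**Proof.** By (1), $\mathbb Ee^{tX}=e^{L(t)}$, where $L(t)=\int(e^{th}-1-th)\,d\mu$. This is finite for all real $t$, so we may differentiate twice:
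$$\mathbb E[X^2e^{tX}]=\big(L''(t)+L'(t)^2\big)e^{L(t)}. \tag{2}$$
We have $L(0)=L'(0)=0$, and $0\le L''(t)=\int h^2e^{th}d\mu\le ve^t$ for $t\ge0$. Hence, for $0<t<3$,
$$L''(t)\le21v,\qquad 0\le L'(t)\le v(e^t-1)\le7tv,\qquad L(t)\le v(e^t-1-t)\le\frac{vt^2}{2(1-t/3)}.$$
Here we used $e^3<21$, convexity of the exponential, and $k!\ge2\cdot3^{k-2}$ for $k\ge2$.

Define $t$ by $1/t=1/3+\sqrt{v/(2u)}$. Then $t<3$, $t^2v\le2u$ and $L(t)\le t\sqrt{uv/2}$. Therefore
$$L''(t)+L'(t)^2\le120\,uv,\qquad ta-L(t)\ge t\big(\sqrt{uv/2}+u/3\big)=u.$$
Since $\mathbf 1\{X\ge a-d\}\le e^{t(X-a+d)}$, identity (2) gives
$$\mathbb E\big[X^2\mathbf 1\{X\ge a-d\}\big]\le120\,uv\,e^{-u}e^{td}. \tag{3}$$

Put $s=d^2/v\in[0,1]$. Then $td\le\sqrt{2us}\le1+us/2$, so convexity in $s$ gives $e^{td}\le e\,(1+se^{u/2})$. As $ue^{-u/2}\le1$, the right side of (3) is at most $120e\,(ue^{-u}v+d^2)$. Add the same bound for $-h$, and note that $240e<K$. ∎

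## 3. The risk of one coefficient

Let $|g|\le1$, and put
$$S=\int g\,dN,\qquad Q=\int g^2dN,\qquad T=\sqrt{2u\big(Q+\sqrt{2uQ}+3u\big)}+\frac u3,$$
$$m=\int g\,d\mu,\qquad v=\int g^2d\mu,\qquad w=\int|g|\,d\mu.$$

**Proposition.** *With this notation,*
$$\mathbb E\big(S\,\mathbf 1\{|S|\ge T\}-m\big)^2\le2K\big[\min(m^2,uw)+ue^{-u}v\big].$$

**Proof.** If $v=0$, then $S=m=0$ almost surely, so assume $v>0$. Let $Z=S-m$. Then $\mathbb EZ^2=\mathbb EQ=v\le w$ and $|m|\le w$. The loss equals
$$m^2\mathbf 1\{|S|<T\}+Z^2\mathbf 1\{|S|\ge T\}.$$

*The coefficient is discarded.* Since $Q+\sqrt{2uQ}+3u\le(\sqrt Q+\sqrt{3u})^2$ and $\sqrt6+\frac13<3$, we have $T\le\sqrt{2uQ}+3u$. Put $Y=|Z|+\sqrt{2uQ}$. On $\{|S|<T\}$ we have $|m|\le Y+3u$, and so
$$2m^2\le2|m|Y+6u|m|\le m^2+Y^2+6uw.$$
Thus $m^2\mathbf 1\{|S|<T\}\le Y^2+6uw$. Since $\mathbb EY^2\le2v+4uv\le6uw$, we obtain
$$m^2\,\mathbb P(|S|<T)\le\min(m^2,12uw). \tag{4}$$

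*The coefficient is kept.* We claim that
$$\mathbb E\big[Z^2\mathbf 1\{|S|\ge T\}\big]\le K\min(m^2,v)+2Kue^{-u}v. \tag{5}$$
The left side is at most $v$, so we may assume $m^2<v$. Let $a=\sqrt{2uv}+u/3$ and $D=v-Q$. Then
$$T<a\quad\Longrightarrow\quad D>a. \tag{6}$$
Indeed, $T<a$ means that $D-3u>\sqrt{2uQ}$. In that case
$$2uv=2uQ+2uD\le D(D-3u)+2uD\le(D-u/2)^2,$$
and hence $D\ge\sqrt{2uv}+u/2>a$.

Suppose that $|S|\ge T$ but $|Z|<a-|m|$. Then $T\le|S|<a$, so (6) gives $|Z|<a<D$. We therefore have the pointwise inequality
$$Z^2\mathbf 1\{|S|\ge T\}\le Z^2\mathbf 1\{|Z|\ge a-|m|\}+D^2\mathbf 1\{D\ge a\}.$$
Apply the Lemma to the first term with $h=g$ and $d=|m|$. Apply it to the second term with $h=-g^2$ and $d=0$, which is allowed because $\int g^4d\mu\le v$. This proves (5).

Finally, add (4) and (5), and use $v\le uw$ and $K+12\le2K$. ∎

## 4. Summation

**Proof of Theorem B.** Apply the Proposition with $d\mu=nf\,dx$ and $g=\varphi_\lambda/\|\varphi_\lambda\|_\infty$. Then
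$$(\hat\beta_\lambda,\beta_\lambda,\eta_\lambda)=b_\lambda\,(S,m,T),\qquad(\hat V_\lambda,V_\lambda,U_\lambda)=b_\lambda^2\,(Q,v,w).$$
Since $e^{-u}=n^{-\gamma}$, every $\lambda\in\Gamma$ satisfies
$$\mathbb E(\tilde\beta_\lambda-\beta_\lambda)^2\le1400\big[\min(\beta_\lambda^2,uU_\lambda)+un^{-\gamma}V_\lambda\big]. \tag{7}$$
By the definition of $A$, at each level $j$,
$$\sum_kV_{j,k}\le\sum_kU_{j,k}\le A\,2^{\max(j,0)}\,\frac{\|f\|_1}n. \tag{8}$$
Hence $\sum_{\lambda\in\Gamma}V_\lambda\le A2^{j_0+1}\|f\|_1/n$. Sum (7) over $\Gamma$, add $\sum_{\lambda\notin\Gamma}\beta_\lambda^2$, and apply (B2). ∎

**Proof of Theorem A.** For $n\ge3$ we have $u\ge1$. By (B3),
$$\min(\beta_\lambda^2,uU_\lambda)\le\rho\gamma\min(\beta_\lambda^2,V_\lambda\log n).$$
Since $2^{j_0}\le n^c(\log n)^{c'}$, Theorem B gives the result with
$$C_1=1400\,B\rho\gamma,\qquad C_2=2800\,AB\gamma\,\|f\|_1\,\sup_{n\ge3}\,n^{c-\gamma}(\log n)^{c'+1}.$$
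The supremum is finite if $\gamma>c$. It is also finite if $\gamma=c$ and $c'\le-1$. ∎

## 5. Two consequences

The proof of the main theorem is now complete. This section records two uses of the stronger form, Theorem B.

### 5.1 The critical threshold

Take the Haar basis, $f=\mathbf 1_{[0,1]}$ and $2^{j_0}\le n<2^{j_0+1}$. It is shown in [3] that the risk is $O(\log n/n)$ for $\gamma>1$ and polynomially larger for $\gamma<1$.

Here the only nonzero coefficient is $\beta_{-1,0}$, and $U_{-1,0}=1/n$. Theorem B therefore shows that the risk is also $O(\log n/n)$ at $\gamma=1$.

### 5.2 Besov rates

The minimax upper bounds of [1, Theorems 3 and 4] follow directly from Theorem B. We use essentially the same level-by-level estimates as [1], but we need neither maxisets nor (B3), and we allow $\gamma=c$. The lower bounds and the maxiset characterization in [1] are separate results and are not reproved here.

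**Corollary.** *Assume (B1) and (B2). Let $\gamma\ge c\ge1$, $n\ge3$, $\varepsilon=(\log n)/n$ and $2^{j_0}\le\varepsilon^{-c}<2^{j_0+1}$. Let $\alpha>0$, $1\le p\le\infty$ and $\delta=\alpha+\frac12-\frac1p$. Suppose that*
$$\|f\|_1\le R,\qquad\|(\beta_{j,k})_k\|_{\ell^p}\le R\,2^{-j\delta}\quad(j\ge0).$$
*If $p\le2$, suppose also that $\|f\|_\infty\le R$ and $c\delta\ge\alpha/(1+2\alpha)$. Then*
$$\mathbb E\|\tilde f-f\|_2^2\le C\varepsilon^r,\qquad r=\frac{\alpha}{\alpha+\frac12+\big(\frac12-\frac1p\big)_+},$$
*where $C$ depends only on $\alpha,p,R,\gamma,c$ and the basis.*

The coefficient condition holds on the Besov balls $\mathcal B^\alpha_{p,q}(R)$ of [1] for every $q$. The condition on $c$ is the one in [1, Theorem 3].

**Proof.** We bound the right side of Theorem B. Its last term is $O(1/n)$. Choose $J$ with $2^J\le\varepsilon^{r-1}<2^{J+1}$, so that $0\le J\le j_0$. By (8), the levels $j\le J$ contribute $O(2^J\varepsilon)=O(\varepsilon^r)$.

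Suppose $p\le2$. For $j\ge0$ we have $U_{j,k}\le\|\psi\|_\infty\|\psi\|_1R/n$, so
$$\min(\beta_\lambda^2,uU_\lambda)\le|\beta_\lambda|^p(uU_\lambda)^{1-p/2}=O\big(|\beta_\lambda|^p\varepsilon^{1-p/2}\big).$$
The levels $J<j\le j_0$ therefore contribute $O(\varepsilon^{1-p/2}2^{-Jp\delta})=O(\varepsilon^r)$. Since $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$, the levels $j>j_0$ contribute $O(2^{-2j_0\delta})=O(\varepsilon^{2c\delta})=O(\varepsilon^r)$.

Suppose $p>2$, and let $p'$ be the conjugate exponent. By (B1), $\sum_k|\beta_{j,k}|=O(2^{j/2}\|f\|_1)$. Hölder's inequality gives
$$\sum_k\beta_{j,k}^2\le\|(\beta_{j,k})_k\|_{\ell^p}^{p'}\,\|(\beta_{j,k})_k\|_{\ell^1}^{2-p'}=O(2^{-j\alpha p'}).$$
All levels $j>J$ together contribute $O(2^{-J\alpha p'})=O(\varepsilon^r)$, because $(1-r)\alpha p'=r$. ∎
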